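\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{claim}[teo]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\Ithree}{\mathsf{I3}}
\newcommand{\Izero}{\mathsf{I0}}
\newcommand{\Pow}{\mathscr{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rest}{\upharpoonright}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\crt}{crt}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Hull}{Hull}

\begin{document}
\title{The inconsistency of generic $\Izero$ at $\aleph_\omega$}
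\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that generic $\Izero$ at $\aleph_\omega$, where the embedding is added by a countably closed forcing, is inconsistent with $\ZFC$. We also prove that if $\aleph_\omega$ is a strong limit, then no forcing of size less than $\aleph_\omega$ adds a generic $\Ithree$-embedding at $\aleph_\omega$, and no $\Ithree$-embedding of a ground model lifts to one. Under $\GCH$ the obstruction to lifting already appears for $3$-huge embeddings.
\end{abstract}
\maketitle

\section{Introduction}

The rank-into-rank axioms are the statements that narrowly escape Kunen's inconsistency theorem~\cite{Kunen}. They range from $\Ithree$, the existence of a nontrivial $j\colon V_\lambda\prec V_\lambda$, to Woodin's $\Izero$, the existence of a $j\colon L(V_{\lambda+1})\prec L(V_{\lambda+1})$ with critical point below $\lambda$. The search for a contradiction has instead produced a fine hierarchy and a structure theory; see~\cite{Laver,Woodin,Survey,AD}. Since $\lambda$ is a strong limit cardinal of countable cofinality, one may ask whether $\aleph_\omega$ can play its role once the embedding is allowed to live in a generic extension.

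There were good reasons to expect so. Let $\kappa_0<\kappa_1<\dots$ be the critical sequence. Kunen~\cite{Kunen2} lifted a huge embedding to a model in which $\kappa_0=\aleph_1$ and $\kappa_1=\aleph_2$. Foreman~\cite{Foreman} lifted a $2$-huge embedding to a model in which also $\kappa_2=\aleph_3$, obtaining Chang's Conjecture for triples. One more step would give
\[
(\aleph_4,\aleph_3,\aleph_2,\aleph_1)\twoheadrightarrow(\aleph_3,\aleph_2,\aleph_1,\aleph_0),
\]
and $\omega$ steps would make $\aleph_\omega$ a J\'onsson cardinal; see~\cite{Handbook,Eskew} for this circle of problems. At the top of this program Dimonte~\cite{Generic} formulated \emph{generic $\Izero$ at $\aleph_\omega$}, which asks for an embedding
\[
j\colon L(\Pow(\aleph_\omega))^V\prec L(\Pow(\aleph_\omega))^{V[G]},
\]
and derived from it a theory of $L(\Pow(\aleph_\omega))$ parallel to that of $L(V_{\lambda+1})$. Its consistency was left open.

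Kunen's argument does not settle the matter. It has generic forms: there is no nontrivial $j\colon V\prec V[G]$ (Woodin; see~\cite{HKP}), and there are limits on the saturation of ideals on $[\aleph_\omega]^{\aleph_\omega}$ (see~\cite{Handbook}). But these apply $j$ to an object obtained by choice at the level of $\lambda^+$, and such objects need not be in the domain of a rank-into-rank embedding. Conflicts between different generic large cardinals are discussed in~\cite{Eskew2}.

We present a different obstruction, which depends on there being few cardinals below $\lambda$. It gives three theorems.
\begin{itemize}
\item Generic $\Izero$ at $\aleph_\omega$, as stated in Definition~\ref{def:I0}, is inconsistent with $\ZFC$ (Theorem~\ref{th:I0}). This is the main result.
\item If $\aleph_\omega$ is a strong limit, then no forcing with the $\aleph_n$-chain condition, for any $n<\omega$, adds a nontrivial $j\colon H(\aleph_\omega)^V\prec H(\aleph_\omega)^{V[G]}$ (Theorem~\ref{th:I3}).
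\item No $\Ithree$-embedding lifts to an extension in which $\lambda=\aleph_\omega$ is a strong limit. No $3$-huge embedding lifts to a model of $\GCH$ in which $\kappa_3<\aleph_\omega$ (Corollary~\ref{cor:lift}). Here the forcing is arbitrary, so under $\GCH$ the method of Kunen and Foreman ends exactly where Foreman left it.
\end{itemize}
These are theorems about embeddings. They do not refute the Chang conjecture displayed above, or the statement that $\aleph_\omega$ is J\'onsson.

The idea is the following. The target of a generic embedding contains a model with few cardinals in which the critical point $\kappa$ is still regular. By reflection, the domain has $\kappa$ many such models, and we record the cofinalities that an ordinal $\xi$ has in all of them. This information essentially determines the cofinalities of $\sup j''\xi$ in all the $j(\kappa)$ models on the other side, including those that are not in the range of $j$. A count then gives a contradiction. The last step of two of the proofs is modelled on Woodin's theorem that under $\Izero$ the club filter has few atoms in $L(V_{\lambda+1})$~\cite{Woodin}.

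Section~\ref{sec:pre} contains the definitions. Section~\ref{sec:lift} treats liftings, where the argument is simplest. Section~\ref{sec:pattern} develops the general tools, which are applied to generic $\Ithree$ in Section~\ref{sec:I3} and to generic $\Izero$ in Section~\ref{sec:I0}.

\section{Preliminaries}\label{sec:pre}

We work in $\ZFC$. The notation $j\colon N\prec M$ means that $j$ is an elementary embedding, and $\prec_1$ stands for $\Sigma_1$-elementarity. The \emph{critical sequence} of $j$ is given by $\kappa_0=\crt(j)$ and $\kappa_{n+1}=j(\kappa_n)$; we also write $\kappa$ for $\kappa_0$. Note that $j(\xi)>\xi$ whenever $\kappa\leq\xi<\sup_n\kappa_n$. A function on ordinals is \emph{normal} if it is strictly increasing and continuous. By $\ZF^-$ we mean $\ZF$ without the Power Set axiom. Unexplained notions are as in~\cite{Kanamori}.

\begin{defin}
Let $\lambda$ be a strong limit cardinal that remains a cardinal in a generic extension $V[G]$. A \emph{generic $\Ithree$-embedding at $\lambda$} is a $j\colon H(\lambda)^V\prec H(\lambda)^{V[G]}$ in $V[G]$ whose critical sequence has supremum $\lambda$.
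\end{defin}

We take the axiom of~\cite{Generic} in the following form, for an arbitrary $\lambda$ and without assuming $\GCH$ below $\lambda$.

\begin{defin}\label{def:I0}
Let $\lambda$ be a strong limit cardinal. \emph{Generic $\Izero$ holds at $\lambda$} if there is a forcing $\PP$ with a $V$-generic filter $G$ such that:
\begin{enumerate}
\item $\PP$ is countably closed;
\item $\PP\in L(\Pow(\lambda))$, and there it is a surjective image of $\Pow(\lambda)$;
\item the subsets of $\lambda$ in $V[G]$ have names coded in $\Pow(\lambda)$; that is, $L(\Pow(\lambda))$ contains a family of names $\langle\tau_y:y\in\Pow(\lambda)\rangle$ such that each of these subsets is $\tau_y^G$ for some $y$;
\item in $V[G]$ there is a $j\colon L(\Pow(\lambda))^V\prec L(\Pow(\lambda))^{V[G]}$ with $j(\lambda)=\lambda$ whose critical sequence has supremum $\lambda$.
\end{enumerate}
\end{defin}

In both definitions the $\kappa_n$ are cardinals of $V$. So for $\lambda=\aleph_\omega$ the requirements on $j$ say only that $\aleph_\omega$ is preserved and $\crt(j)<\aleph_\omega$.

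A small critical point is by itself no obstacle. If $j$ witnesses $\Izero$, then after forcing with $\Col(\omega_1,{<}\kappa_0)$ generic $\Izero$ holds at $\lambda$ with critical point $\aleph_2$, as witnessed by $\Col(\omega_1,[\kappa_0,\kappa_1))$. What we will refute is the inequality $\lambda<\aleph_{\kappa_1}$, and we will use it through the next lemma.

\begin{lem}\label{lem:few}
Let $j$ be as in either definition, and suppose that $\lambda<\aleph_{\kappa_1}$ in $V$. Then the set of $V$-cardinals below $\lambda$ has size less than $\kappa_1$ in $V[G]$, and $\cof^{V[G]}(\kappa)<\kappa$.
\end{lem}

\begin{proof}
The first statement holds because $\kappa_1$ is a regular uncountable cardinal of $V[G]$. As $\kappa_1<\aleph_{\kappa_1}$ in $V[G]$, it is a successor cardinal there. So $\kappa=(\mu^+)^V$ for some $\mu$, and $\kappa_1=(\mu^+)^{V[G]}$. Hence $\kappa$ is collapsed to $\mu$.
\end{proof}

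We also need the basic theory of $L(R)$, where $R$ is the transitive set $\Pow(\lambda)$. Let $\Theta$ be the least nonzero ordinal that is not a surjective image of $R$ in $L(R)$. For a class of ordinals $\Gamma$, let $\Hull(\Gamma)$ consist of the sets that are $\Sigma_1$-definable in $L(R)$ from parameters in $R\cup\{R\}\cup\Gamma$. The following facts are proved as for $L(\mathbb R)$; see~\cite[\S1]{Steel} and~\cite{Survey}.
\begin{itemize}
\item[(L1)] There is a surjection $\Phi\colon\Ord\times R\to L(R)$ that is $\Sigma_1$-definable in $L(R)$ from $R$. Consequently $\Hull(\Gamma)\prec_1L(R)$.
\item[(L2)] If $R\cup\{R\}\subseteq X\prec_1L(R)$, then the transitive collapse of $X$ is $L(R)$ or some $L_\alpha(R)$.
\item[(L3)] $L_\Theta(R)\prec_1L(R)$. Every subset of $R$ in $L(R)$ belongs to $L_\Theta(R)$, and every nonempty element of $L_\Theta(R)$ is a surjective image of $R$ in $L(R)$.
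\end{itemize}
Let $x\in L_\Theta(R)$. It follows that if $x\in\Hull(\Gamma)$, then $x\subseteq\Hull(\Gamma)$. It also follows, by choice in $V$, that every $\lambda$-sequence of elements of $x$ is in $L(R)$. In particular $L(R)$ computes correctly the cofinality of any $\xi<\Theta$ with $\cof(\xi)<\lambda$.

\section{Liftings of $\Ithree$}\label{sec:lift}

All our results rest on the following observation. Its point is that $b$ need not be in the range of $\pi$.

\begin{lem}\label{lem:basic}
Let $\pi\colon N\prec M$, where $N$ and $M$ are transitive models of a sufficient fragment of $\ZF$. Suppose that in $N$ the set $I$ is well-orderable, $\xi$ and $\zeta$ are limit ordinals of cofinality greater than $|I|$, and $g=\langle g_a:a\in I\rangle$ is a sequence of nondecreasing cofinal maps from $\xi$ to $\zeta$. Then for every $b\in\pi(I)$ the function $\pi(g)_b$ maps $\sup\pi''\xi$ cofinally into $\sup\pi''\zeta$.

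Hence these two ordinals have the same cofinality in every transitive model of $\ZF^-$ that contains $\pi(g)_b$.
\end{lem}

\begin{proof}
Given $\alpha<\xi$, there is a $\beta<\zeta$ with $g_a(\alpha)<\beta$ for all $a\in I$. Then $\pi(g)_b(\pi(\alpha))<\pi(\beta)$. Since $\pi(g)_b$ is nondecreasing, it maps $\sup\pi''\xi$ into $\sup\pi''\zeta$. Given $\beta<\zeta$, there is an $\alpha<\xi$ with $g_a(\alpha)>\beta$ for all $a\in I$. Then $\pi(g)_b(\pi(\alpha))>\pi(\beta)$.
\end{proof}

The next theorem is stated so as to cover both $\Ithree$-embeddings and $(n+1)$-huge ones.

\begin{teo}\label{th:lift}
Let $n\geq2$. Let $N\supseteq V$ and $N'$ be inner models of $\ZFC$ in some generic extension of $V$, and let
\[
i\colon H(\kappa_{n+1}^+)^N\prec H(\kappa_{n+2}^+)^{N'}
\]
have a critical sequence that begins with $\kappa_0,\dots,\kappa_{n+2}$. Suppose that $\kappa_0,\dots,\kappa_{n+1}$ are inaccessible in $V$, and that
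\[
i(V_{\kappa_n})=V_{\kappa_{n+1}},\qquad i\rest\kappa_n\in V,\qquad i\rest\kappa_{n+1}\in N'.
\]
If $2^{\kappa_0}<\kappa_n$ in $N$, then $\kappa_{n+1}\geq\aleph_{\kappa_1}$ in $N$.
\end{teo}

\begin{proof}
Throughout, $V_\alpha$ denotes a rank of the ground model. Suppose that $\kappa_{n+1}<\aleph_{\kappa_1}$ in $N$. Being a critical point, $\kappa_0$ is regular in $N$. Every $B\subseteq\kappa_{n+1}$ in $N$ belongs to $N'$, because it is the preimage of $i(B)$ under $i\rest\kappa_{n+1}$.

\begin{claim}\label{cl:models}
In $N$ there are an unbounded $A\subseteq\kappa_0$ and transitive models $W_\beta\supseteq V_{\kappa_n}$ of $\ZF^-$, for $\beta\in A$, such that $\beta$ is regular in $W_\beta$ and $W_\beta$ has fewer than $\kappa_0$ cardinals.
\end{claim}

\begin{proof}
Let $A$ be the set of $\beta<\kappa_0$ for which there is such a model in $H(\kappa_{n+1}^+)^N$. In $N$ choose a transitive $W\prec H(\kappa_{n+1}^+)$ of size $\kappa_{n+1}$ that includes $V_{\kappa_{n+1}}$. It is coded by a subset of $\kappa_{n+1}$, so $W\in N'$. It has fewer than $\kappa_1$ cardinals, and $\kappa_0$ is regular in it. Thus $\kappa_0\in i(A)$, and $A$ is unbounded.
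\end{proof}

\begin{claim}\label{cl:cof}
If $\theta\in[\kappa_1,\kappa_n)$ is regular in $V$, then $\cof^N(\theta)>\kappa_0$.
\end{claim}

\begin{proof}
First let $\theta\in[\kappa_0,\kappa_n)$ be regular in $V$. Then $i(\theta)>\theta$ is regular in $V$, and $i''\theta\in V$. So $i$ is discontinuous at $\theta$, whence $\cof^N(\theta)\geq\kappa_0$. By elementarity, every $\theta\in[\kappa_1,\kappa_{n+1})$ that is regular in $V$ has cofinality at least $\kappa_1$ in $N'$, and therefore in $N$.
\end{proof}

\begin{claim}\label{cl:chang}
For every $F\colon[\kappa_n]^{<\omega}\to\kappa_n$ in $N$ there is an $x\in V_{\kappa_n}$ that is a subset of $\kappa_n$, has order type $\kappa_0$, and is closed under $F$.
\end{claim}

\begin{proof}
Suppose that $m<n$ and that $x\in V$ is a subset of $\kappa_n$ of order type $\kappa_{m+1}$ closed under $F$. Then $i''x\in V_{\kappa_{n+1}}=i(V_{\kappa_n})$. This set is closed under $i(F)$ and has order type $i(\kappa_m)$. By elementarity, $V_{\kappa_n}$ contains a subset of $\kappa_n$ of order type $\kappa_m$ closed under $F$. Apply this $n$ times, starting from $x=\kappa_n$.
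\end{proof}

We now work in $N$. For limit $\xi<\kappa_n$ let $p(\xi)=\langle\cof^{W_\beta}(\xi):\beta\in A\rangle$. The function $p$ takes at most $2^{\kappa_0}$ values. Let $\chi$ be a large regular cardinal. By Claim~\ref{cl:chang} there is an $X\prec H(\chi)$ containing $\kappa_1$, $V_{\kappa_n}$ and $\langle W_\beta:\beta\in A\rangle$, such that $X\cap\kappa_n$ belongs to $V_{\kappa_n}$ and has order type $\kappa_0$. Let $\pi$ be the inverse of the transitive collapse of $X$. Then $\pi\rest\kappa_0$ enumerates $X\cap\kappa_n$, so it belongs to $V_{\kappa_n}$, and hence to every $W_\beta$.

Each $\beta\in A$ is regular in $V$, and so is $\pi(\beta)$. Indeed, otherwise $X\cap V_{\kappa_n}$ would contain a map singularizing $\pi(\beta)$, and its pullback under $\pi\rest\kappa_0$ would singularize $\beta$ in $V$. By Claim~\ref{cl:cof}, $\cof(\pi(\beta))>\kappa_0$ for all sufficiently large $\beta\in A$.

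Since $2^{\kappa_0}\in X\cap\kappa_n$, the set $X\cap2^{\kappa_0}$ has size less than $\kappa_0$. So $X$ contains fewer than $\kappa_0$ values of $p$. We can therefore find $\alpha<\beta$ in $A$ such that $\pi(\alpha)$ and $\pi(\beta)$ have cofinality greater than $\kappa_0$ and $p(\pi(\alpha))=p(\pi(\beta))$. For each $b\in A$ choose a nondecreasing cofinal map $g_b\colon\pi(\alpha)\to\pi(\beta)$ in $W_b$. We may take the sequence of these maps in $X$.

Apply Lemma~\ref{lem:basic} with $b=\beta$. It shows that $\sup\pi''\alpha$ and $\sup\pi''\beta$ have the same cofinality in $W_\beta$. But $\pi\rest\kappa_0\in W_\beta$, so the first cofinality is at most $\alpha$ and the second is $\beta$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:lift}
\begin{enumerate}
\item Let $j\colon V_\lambda\prec V_\lambda$ witness $\Ithree$. Suppose that $\lambda$ is a strong limit cardinal in generic extensions $V[G]$ and $V[H]$, and that $j$ extends to $i\colon H(\lambda)^{V[G]}\prec H(\lambda)^{V[H]}$. Then $\lambda>\aleph_{\kappa_1}$ in $V[G]$. In particular $\lambda$ is not $\aleph_\omega$ there.
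\item Let $j\colon V\prec M$ be a $3$-huge embedding that extends to an embedding $i\colon V[G]\prec M[H]$ of generic extensions. If $2^{\kappa_0}<\kappa_2$ in $V[G]$, for instance if $\GCH$ holds there, then $\kappa_3\geq\aleph_{\kappa_1}$ in $V[G]$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{th:lift} to a restriction of $i$, with $n$ sufficiently large in (1) and with $n=2$ in (2).
\end{proof}

\section{Patterns of cofinalities}\label{sec:pattern}

In the last proof all the models $W_\beta$ contained $\pi\rest\kappa_0$, because they had a common ground. A generic embedding need not come from a ground model, so in general we have to analyze the function $p$ more closely.

In this section $j\colon N\prec M$ is either a generic $\Ithree$-embedding at $\lambda$ or an embedding as in Definition~\ref{def:I0}. Fix an ordinal $\eta$, with $\eta<\lambda$ in the first case and $\eta<\Theta$ in the second. Let $Z$ be the set of limit ordinals below $\eta$ that have cofinality less than $\lambda$ in $V$. Put
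\[
\tilde\xi=\sup\{j(\alpha)+1:\alpha<\xi\}.
\]
The map $\xi\mapsto\tilde\xi$ is normal and sends $Z$ into $j(Z)$.

\begin{defin}
A \emph{test model} is a transitive model $W$ of $\ZF^-$ with $\eta\subseteq W\subseteq N$ such that $\cof^W$ takes fewer than $\kappa$ values on $Z$, all of them below $\lambda$. A \emph{family} is a sequence $\langle W_a:a<\kappa\rangle$ of test models that either belongs to $N$, or has the form $\langle L(A_a):a<\kappa\rangle$ for a sequence of transitive sets $\langle A_a:a<\kappa\rangle\in N$.

Given a family, the \emph{pattern} of $\xi\in Z$ is
\[
p(\xi)=\langle\cof^{W_a}(\xi):a<\kappa\rangle.
\]
The \emph{type} of $\xi$ is $t(\xi)=(p(\xi),q(\xi))$, where $q(\xi)=\emptyset$ if $\cof(\xi)\neq\kappa$. If $\cof(\xi)=\kappa$, then $q(\xi)$ is the class of $p\circ c$ modulo the club filter on $\kappa$, for any normal cofinal $c\colon\kappa\to\xi$.
\end{defin}

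Here $p\circ c$ is considered on the limit ordinals below $\kappa$, and its class does not depend on $c$. The pattern of $\xi$ determines its cofinality, which is $\cof(\cof^{W_0}(\xi))$. There are at most $2^\kappa$ patterns, hence at most $2^\kappa$ types.

The functions $p$ and $t$ belong to $N$. The embedding $j$ carries the family to a sequence $\langle W'_b:b<\kappa_1\rangle$ that is a family in the sense of $M$, with patterns $p'=j(p)$ and types $t'=j(t)$. By elementarity, the next lemma also holds in $V[G]$ for $p'$ and $t'$, with $\kappa_1$ in place of $\kappa$.

\begin{lem}\label{lem:trace}
Suppose that $\xi,\zeta\in Z$ have the same pattern and have cofinality $\theta>\kappa$. Let $e\colon\theta\to\xi$ and $f\colon\theta\to\zeta$ be normal and cofinal. Then $t(e(\alpha))=t(f(\alpha))$ for club many $\alpha<\theta$.
\end{lem}

\begin{proof}
Fix $a<\kappa$, and let $\nu$ be the common cofinality of $\xi$ and $\zeta$ in $W_a$. Take normal cofinal maps $c\colon\nu\to\xi$ and $d\colon\nu\to\zeta$ in $W_a$, and $h\colon\theta\to\nu$ in $V$. For club many limit $\alpha<\theta$ we have $e(\alpha)=c(h(\alpha))$ and $f(\alpha)=d(h(\alpha))$. Both of these ordinals then have cofinality $\cof^{W_a}(h(\alpha))$ in $W_a$.

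Intersecting $\kappa$ clubs, we get a club $C\subseteq\theta$ on which $p\circ e=p\circ f$. If $\alpha$ is a limit point of $C$ of cofinality $\kappa$, then a normal cofinal map from $\kappa$ into $C\cap\alpha$ shows that $q(e(\alpha))=q(f(\alpha))$. So the limit points of $C$ form the required club.
\end{proof}

\begin{prop}\label{prop:transfer}
If $\xi,\zeta\in Z$ and $t(\xi)=t(\zeta)$, then $t'(\tilde\xi)=t'(\tilde\zeta)$.
\end{prop}

\begin{proof}
Let $\theta$ be the common cofinality of $\xi$ and $\zeta$ in $V$. We first show that $p'(\tilde\xi)=p'(\tilde\zeta)$.

If $\theta<\kappa$, then $\tilde\xi=j(\xi)$, so $p'(\tilde\xi)=j(p(\xi))$. The same holds for $\zeta$.

If $\theta=\kappa$, take normal cofinal maps $c\colon\kappa\to\xi$ and $d\colon\kappa\to\zeta$. Then $\tilde\xi=j(c)(\kappa)$ and $\tilde\zeta=j(d)(\kappa)$. The functions $p\circ c$ and $p\circ d$ agree on a club $C\subseteq\kappa$, and $\kappa\in j(C)$. So $p'(\tilde\xi)=p'(\tilde\zeta)$.

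If $\theta>\kappa$, choose for each $a<\kappa$ normal cofinal maps in $W_a$ from $\cof^{W_a}(\xi)$ into $\xi$ and into $\zeta$. From these define a nondecreasing cofinal map $g_a\colon\xi\to\zeta$ in $W_a$. The chosen maps have length less than $\lambda$ and values below $\eta$, so the sequence of them belongs to $N$, and so does $g=\langle g_a:a<\kappa\rangle$. For each $b<\kappa_1$ we have $j(g)_b\in W'_b$. By Lemma~\ref{lem:basic}, $\tilde\xi$ and $\tilde\zeta$ have the same cofinality in $W'_b$.

It remains to compare the second coordinates of the types when $\tilde\xi$ and $\tilde\zeta$ have cofinality $\kappa_1$ in $V[G]$. In this case $\cof^{V[G]}(\theta)=\kappa_1$, so $\theta>\kappa$. Let $e$ and $f$ be as in Lemma~\ref{lem:trace}, and let $C\subseteq\theta$ be the club it provides. By the part already proved,
\[
p'\bigl(\widetilde{e(\alpha)}\bigr)=p'\bigl(\widetilde{f(\alpha)}\bigr)\quad\text{for all }\alpha\in C.
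\]
The maps $\alpha\mapsto\widetilde{e(\alpha)}$ and $\alpha\mapsto\widetilde{f(\alpha)}$ are normal and cofinal in $\tilde\xi$ and $\tilde\zeta$. Composing them in $V[G]$ with a normal cofinal map from $\kappa_1$ into $C$, we see that the second coordinates agree.
\end{proof}

We will use this proposition to show that a family has fewer than $\kappa$ patterns on a large set. The next lemma passes from single families to all test models at once. Given a filter $F$, a set is \emph{positive} if it meets every element of $F$, and \emph{almost all} means all those in some element of $F$.

\begin{lem}\label{lem:atoms}
Let $F$ be a $\kappa$-complete filter on an ordinal $\delta\leq\eta$. Let $\mathscr W$ be a nonempty collection of test models such that every $\kappa$-sequence from $\mathscr W$ is a family. Suppose that each such family has fewer than $\kappa$ patterns on $Z\cap C$ for some $C\in F$.

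Then there are a family from $\mathscr W$ and patterns $\langle p_i:i<\nu\rangle$, with $\nu<\kappa$, such that:
\begin{enumerate}
\item the sets $S_i=\{\xi\in Z\cap\delta:p(\xi)=p_i\}$ are positive and cover almost all of $Z\cap\delta$;
\item for all $W\in\mathscr W$ and $i<\nu$, the function $\cof^W$ is constant on almost all of $S_i$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose models $W_a\in\mathscr W$ by recursion. At stage $a$, call two elements of $Z\cap\delta$ equivalent if they have the same cofinality in $W_b$ for every $b<a$. If possible, choose $W_a$ so that on some equivalence class $\cof^{W_a}$ takes two different values, each on a positive set.

Suppose that this succeeds for all $a<\kappa$. Then for every $C\in F$ and every $a<\kappa$, the set $Z\cap C$ contains two ordinals whose patterns first differ at $a$. So there are at least $\kappa$ patterns on $Z\cap C$, contrary to the hypothesis.

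Hence the recursion stops at some $a<\kappa$. By $\kappa$-completeness, each $\cof^W$ with $W\in\mathscr W$ is constant on almost all of each positive class of that stage. Extend $\langle W_b:b<a\rangle$ in any way to a family from $\mathscr W$, and let the $p_i$ be the patterns that are taken on a positive set. Then (2) holds. The hypothesis and $\kappa$-completeness give $\nu<\kappa$ and (1).
\end{proof}

\section{Generic $\Ithree$}\label{sec:I3}

The next theorem makes no closure assumption on the forcing, so the critical point may be $\aleph_1$.

\begin{teo}\label{th:I3}
Let $j\in V[G]$ be a generic $\Ithree$-embedding at $\lambda$. Suppose that every sufficiently large regular $\theta<\lambda$ remains regular in $V[G]$, and that its stationary subsets remain stationary. Then $\lambda\geq\aleph_{\kappa_1}$ in $V$.

In particular, no forcing with the $\aleph_n$-chain condition, for any $n<\omega$, adds a generic $\Ithree$-embedding at $\aleph_\omega$.
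\end{teo}

\begin{proof}
Suppose that $\lambda<\aleph_{\kappa_1}$. Let $\rho=\cof^{V[G]}(\kappa)$, so that $\rho<\kappa$ by Lemma~\ref{lem:few}. Fix a regular $\theta_0\in(\kappa,\lambda)$ such that the hypothesis holds for all regular $\theta\in[\theta_0,\lambda)$. Put $\theta_{n+1}=j(\theta_n)$. These cardinals are increasing and are regular in both models. Fix $r\geq1$ with $2^\kappa<\kappa_r$.

We apply Section~\ref{sec:pattern} with $\eta=\theta_r$. Let $\mathscr W$ be the set of test models $W\subseteq H(\eta)$ such that $\cof^W(\xi)=\cof(\xi)$ whenever $\xi<\eta$ and $\cof(\xi)\geq\theta_0$. By Lemma~\ref{lem:few} and the choice of $\theta_0$,
\[
H(\theta_{r+1})^V\in j(\mathscr W).
\]
In particular $\mathscr W\neq\emptyset$.

\begin{claim}\label{cl:same}
For every family from $\mathscr W$ and every $n<r$, there is in $V[G]$ a club of $\xi<\theta_{n+1}$ such that $t'(\xi)=t'(\tilde\xi)$.
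\end{claim}

\begin{proof}
The ordinals $\theta_{n+1}$ and $\sup j''\theta_{n+1}$ are below $j(\eta)$, and both have cofinality $\theta_{n+1}\geq j(\theta_0)>\kappa_1$ in $V[G]$. By the definition of $j(\mathscr W)$, the function $p'$ takes the same value on them. Apply Lemma~\ref{lem:trace} in $V[G]$ to the identity and the map $\xi\mapsto\tilde\xi$.
\end{proof}

\begin{claim}
Every family from $\mathscr W$ has fewer than $\kappa$ types on some club in $\theta_0$.
\end{claim}

\begin{proof}
For $n\leq r$ let $\sigma_n$ be the least number of types taken on a club in $\theta_n$. For $n<r$, the cardinal $j(\sigma_n)$ is the least number of values that $t'$ takes on a club in $\theta_{n+1}$, computed in $V[G]$. Claim~\ref{cl:same} and Proposition~\ref{prop:transfer} give $j(\sigma_n)\leq\sigma_{n+1}$. If $\sigma_0\geq\kappa$, it follows that $\sigma_r\geq\kappa_r>2^\kappa$, which is impossible.
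\end{proof}

Apply Lemma~\ref{lem:atoms} to the club filter on $\theta_0$, obtaining a family, patterns $p_i$ and sets $S_i$ for $i<\nu$. Since $\nu<\kappa$, the sets $j(S_i)$ cover almost all of $\theta_1$ in $V[G]$. Since $H(\theta_{r+1})^V\in j(\mathscr W)$, the function $\cof^V$ is constant on almost all of each $j(S_i)$.

The set $\{\xi<\theta_1:\cof^V(\xi)=\kappa\}$ is stationary in $V[G]$. So there is an $i<\nu$ such that
\begin{equation}\label{eq:I3}
\cof^V(\xi)=\kappa\quad\text{for almost all }\xi\in j(S_i).
\end{equation}
These ordinals have cofinality $\rho=j(\rho)$ in $V[G]$. By elementarity, the cofinality determined by the pattern $p_i$ is $\rho$.

Let $S=\{\xi\in Z\cap\theta_1:p(\xi)=p_i\}$. Every $\zeta<\theta_1$ of cofinality $\theta_0$ has the same pattern as $\theta_0$. By Lemma~\ref{lem:trace}, $S\cap\zeta$ is stationary in each such $\zeta$. Hence $S$ is stationary in $\theta_1$, and it remains so in $V[G]$.

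For $\xi\in S$ we have $\cof^V(\xi)=\rho$, so $p'(\tilde\xi)=p'(j(\xi))=j(p_i)$. By Claim~\ref{cl:same}, almost all $\xi\in S$ satisfy $p'(\xi)=j(p_i)$, that is, $\xi\in j(S_i)$. This contradicts~\eqref{eq:I3}.
\end{proof}

\section{Generic $\Izero$}\label{sec:I0}

The forcing in Definition~\ref{def:I0} may collapse cofinally many cardinals below $\lambda$, and it may destroy stationary sets. To get around this we move to an ordinal $\delta<\Theta$ that is fixed by $j$ and lies far above the rank of $\PP$ in the $L(R)$-hierarchy, and we use only the clubs that are $\Sigma_1$-definable over $L_\delta(R)$. There are enough of these to control $j$, and few enough for their filter to be unchanged by the forcing.

\begin{teo}\label{th:I0}
If $j$ witnesses generic $\Izero$ at $\lambda$, then $\lambda\geq\aleph_{\kappa_1}$ in $V$. In particular, generic $\Izero$ at $\aleph_\omega$ is inconsistent with $\ZFC$.
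\end{teo}

\begin{proof}
Write $R=\Pow(\lambda)^V$, $R'=\Pow(\lambda)^{V[G]}$, $N=L(R)$ and $M=L(R')$. The symbols $\Theta$ and $\Hull$ refer to $N$, and $\Hull'$ is the corresponding operation of $M$. Suppose that $\lambda<\aleph_{\kappa_1}$, and let $\rho=\cof^{V[G]}(\kappa)<\kappa$.

We begin with two reductions. First, by (L1) and the Tarski--Vaught test, the class
\[
\{j(f)(x): f\in N\text{ is a function on }R\text{ and }x\in R'\}
\]
is elementary in $M$. It includes $R'$ and the range of $j$, and by (L2) its collapse is $M$. Composing $j$ with the collapse does not change $j\rest R$. So we may assume that every element of $M$ has the form $j(f)(x)$. Then $j$ fixes every strong limit cardinal of $V[G]$ whose cofinality exceeds $|R'|$. Thus $j$ fixes a proper class of ordinals.

Second, by clause (2) of Definition~\ref{def:I0} we may regard $\PP$ as a preorder on $R$. Let
\[
T=\{(y,\alpha,u)\in R\times\lambda\times R: u\Vdash\check\alpha\in\tau_y\}.
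\]
We may assume that $\tau_y=\{(\check\alpha,u):(y,\alpha,u)\in T\}$. Then $R'=\{\tau_y^G:y\in R\}$ has a name $\dot R$ defined from $T$, and $M\subseteq N[G]$. By (L3), $\PP,T\in L_\Theta(R)$.

From now on $\Vdash$ is the forcing relation of $N$. For each formula $\varphi$, the relation
\begin{equation}\label{eq:force}
u\Vdash\text{``}L_\zeta(\dot R)\vDash\varphi(\vec\alpha,\tau_y,\dot R)\text{''}
\end{equation}
between $u,y\in R$ and ordinals $\zeta,\vec\alpha$ is absolute to transitive models of a fixed finite fragment of $\ZF$. It is therefore $\Delta_1$ over $N$ in the parameters $R,\PP,T$.

\begin{claim}\label{cl:closed}
$R\in M$, and every ordinal of cofinality greater than $\lambda$ in $V$ has cofinality greater than $\lambda$ in $V[G]$.
\end{claim}

\begin{proof}
The bounded subsets of $\lambda$ in $V$ form a set $B$ of size $\lambda$, which is coded by an element of $R'$. Since $\PP$ adds no $\omega$-sequences,
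\[
R=\{x\in R':x\cap\kappa_n\in B\text{ for all }n\}\in M.
\]
For the second statement (compare~\cite{HK}), let $\theta>\lambda$ be regular in $V$. Split the ordinals of countable cofinality below $\theta$ into $\theta$ disjoint stationary sets. Countably closed forcing keeps $\cof(\theta)$ uncountable and keeps these sets stationary. So every club in $\theta$ has size at least $\lambda$ in $V[G]$. As $\lambda$ is a singular cardinal there, $\cof^{V[G]}(\theta)>\lambda$.
\end{proof}

In particular $N\subseteq M$.

\begin{claim}\label{cl:hull}
$j(\Theta)=\Theta$. If $a$ is a finite set of ordinals and $\PP,T\in\Hull(a)$, then every ordinal in $\Hull'(a)$ belongs to $\Hull(a)$.
\end{claim}

\begin{proof}
Let $f\in M$ map $R'$ onto an ordinal $\xi$, and let $\dot f\in N$ be a name for $f$. Send $(u,y)$ to the value that $u$ forces for $\dot f(\tau_y)$, if there is one. This gives in $N$ a partial map on $R\times R$ whose range includes $\xi$. Hence $j(\Theta)=\Theta^M\leq\Theta$.

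Now let $\xi$ be the unique solution in $M$ of a $\Sigma_1$ formula $\varphi(\,\cdot\,,a,\tau_y^G,R')$, and let $u_0\in G$ force this. Then $\xi$ is the unique ordinal for which there are $u\leq u_0$ and $\zeta$ such that $u$ forces $L_\zeta(\dot R)\vDash\varphi(\xi,a,\tau_y,\dot R)$. This is a $\Sigma_1$ definition of $\xi$ in $N$ from parameters in $\Hull(a)$.
\end{proof}

\begin{claim}
There are ordinals $\gamma<\delta<\Theta$, both fixed by $j$, such that $\PP,T\in L_\gamma(R)$, $R\in L_\gamma(R')$, and $L_\delta(R)=\Hull(\{\gamma\})$.
\end{claim}

\begin{proof}
Let $\Gamma$ be the class of ordinals fixed by $j$. It is a proper class and it contains $\Theta$. The collapse of $\Hull(\Gamma)$ is therefore $N$, and it sends $\Theta$ to the ordinal $\Hull(\Gamma)\cap\Theta$. By $\Sigma_1$-elementarity this ordinal is not a surjective image of $R$ in $N$, so it equals $\Theta$. It follows that $L_\Theta(R)\subseteq\Hull(\Gamma)$.

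By (L3) in $M$ there is a $\xi<\Theta$ with $R\in L_\xi(R')$. Choose a finite $a\subseteq\Gamma$ with $\PP,T,\xi\in\Hull(a)$, and let $\gamma=\Hull(a)\cap\Theta$. This is an ordinal. It is less than $\Theta$, because $\Hull(a)$ is a surjective image of $R$ in $N$. Clearly $\PP,T\in L_\gamma(R)$ and $\xi<\gamma$. By Claim~\ref{cl:hull},
\[
j(\gamma)=\Hull'(a)\cap\Theta\leq\gamma.
\]

By (L3), $\Hull(\{\gamma\})$ is included in $L_\Theta(R)$, so it is transitive. By (L2) it is $L_\delta(R)$ for some $\delta$, and $\delta<\Theta$ as before. It contains $\PP$ and $T$. So Claim~\ref{cl:hull} gives $j(\delta)=\Hull'(\{\gamma\})\cap\Ord\leq\delta$.
\end{proof}

Being a transitive $\Sigma_1$-elementary submodel of $N$, the set $L_\delta(R)$ is admissible. So $\Sigma_1$-collection and $\Sigma_1$-recursion are available in it~\cite{Barwise}, and the relations~\eqref{eq:force} are $\Delta_1$ over it.

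Let $\mathscr F$ be the set of functions $f\colon\delta\to\delta$ that are $\Sigma_1$-definable over $L_\delta(R)$ with parameters. For any $f\colon\delta\to\delta$ let
\[
C_f=\{\xi<\delta:\xi\text{ is a limit ordinal and }f''\xi\subseteq\xi\}.
\]
Let $F\in N$ be the filter generated by the sets $C_f$ with $f\in\mathscr F$. Then $j(\mathscr F)$ and $j(F)$ are defined in the same way from $L_\delta(R')$.

\begin{claim}\label{cl:filter}
\begin{enumerate}
\item The intersection of any $\lambda$ sets in $F$ includes a set in $F$. Every set in $F$ contains an ordinal of cofinality $\kappa$ in $V$.
\item $F\subseteq j(F)$, and every set in $j(F)$ includes a set in $F$.
\item The set $D=\{\xi<\delta:\xi\text{ is a limit ordinal and }\tilde\xi=\xi\}$ belongs to $j(F)$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Since $L_\delta(R)=\Hull(\{\gamma\})$, each $f\in\mathscr F$ has a $\Sigma_1$ definition from $\gamma$, $R$ and an element of $R$. A $\lambda$-sequence of such definitions is coded by a single element of $R$. By admissibility, the pointwise supremum of $\lambda$ functions in $\mathscr F$ is again in $\mathscr F$.

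For $f\in\mathscr F$, a $\Sigma_1$-recursion of length $\omega$ shows that the function sending $\xi$ to the next element of $C_f$ is in $\mathscr F$. Iterating it $\kappa$ times gives an element of $C_f$ of cofinality $\kappa$.

(2) As $R\in L_\delta(R')$, the set $L_\delta(R)$ is $\Sigma_1$-definable over $L_\delta(R')$. Hence $\mathscr F\subseteq j(\mathscr F)$.

Conversely, let $f\in j(\mathscr F)$. Its graph is defined over $L_\delta(R')$ by a $\Sigma_1$ formula $\varphi(\,\cdot\,,\,\cdot\,,\gamma,\tau_y^G,R')$. Let $u_0\in G$ force that this formula defines a function from $\delta$ to $\delta$. For each $\xi<\delta$ and each $u\leq u_0$ there are $v\leq u$ and $\alpha,\zeta<\delta$ such that
\[
v\Vdash\text{``}L_\zeta(\dot R)\vDash\varphi(\xi,\alpha,\gamma,\tau_y,\dot R)\text{''}.
\]
Let $h(\xi)$ be the least ordinal below which such $\alpha$ and $\zeta$ can be found for every $u\leq u_0$. Since $\PP\in L_\delta(R)$, admissibility gives $h(\xi)<\delta$ and $h\in\mathscr F$. By genericity $f(\xi)<h(\xi)$ for all $\xi$. So $C_h\subseteq C_f$.

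(3) The restriction of $j$ to the bounded subsets of $\lambda$ in $V$ is coded by an element of $R'$. Since $j(x)=\bigcup_{\alpha<\lambda}j(x\cap\alpha)$ for $x\in R$, we have $j\rest R\in L_\delta(R')$.

Define a partial function $s$ on $R$ as follows. Suppose that $x$ codes a $\Sigma_1$ formula $\varphi$ and a $y\in R$. Consider the first level $L_\zeta(R)$ in which some ordinal satisfies $\varphi(\,\cdot\,,\gamma,y,R)$, if there is one, and let $s(x)$ be the least such ordinal at that level. Then $s$ maps onto $\delta$ and is $\Sigma_1$ over $L_\delta(R)$. Likewise $j(s)$ is $\Sigma_1$ over $L_\delta(R')$. For $\xi,\alpha<\delta$,
\[
j(\xi)=\alpha\iff\exists x\in R\,\bigl(s(x)=\xi\wedge j(s)(j(x))=\alpha\bigr).
\]
So $j\rest\delta\in j(\mathscr F)$, and $D=C_{j\rest\delta}$.
\end{proof}

By Claim~\ref{cl:filter}(2), ``positive'' and ``almost all'' have the same meaning for $F$ and for $j(F)$.

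We apply Section~\ref{sec:pattern} with $\eta=\delta$. By Claim~\ref{cl:closed}, $j(Z)=Z$. Let $\mathscr W$ be the collection of test models of the form $L(A)$ with $A\in L_\delta(R)$ transitive. Every $\kappa$-sequence from $L_\delta(R)$ is in $N$, so every $\kappa$-sequence from $\mathscr W$ is a family. Let $\mathscr W'$ be the collection defined in the same way in $M$, with $\kappa_1$ in place of $\kappa$.

We have $R\in L_\delta(R')$, and $\cof^N$ agrees with $\cof^V$ on $Z$. By Lemma~\ref{lem:few}, the model $N=L(R)$ therefore belongs to $\mathscr W'$. In particular $\mathscr W$ is nonempty.

\begin{claim}
Every family from $\mathscr W$ has fewer than $\kappa$ types on $Z\cap C$ for some $C\in F$.
\end{claim}

\begin{proof}
Choose $C\in F$ so that the number $\sigma$ of types on $Z\cap C$ is as small as possible. Then $\sigma\leq2^\kappa<\lambda$. By elementarity, $j(\sigma)$ is the least number of values that $t'$ takes on $Z\cap C'$ for a set $C'\in j(F)$.

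Now $C\cap D\in j(F)$, and $\tilde\xi=\xi$ for $\xi\in D$. By Proposition~\ref{prop:transfer}, on $Z\cap C\cap D$ the value $t'(\xi)$ depends only on $t(\xi)$. Hence $j(\sigma)\leq\sigma$. Since $j$ moves every ordinal in $[\kappa,\lambda)$, it follows that $\sigma<\kappa$.
\end{proof}

Let $\langle S_i:i<\nu\rangle\in N$ be given by Lemma~\ref{lem:atoms}. Since $\nu<\kappa$, the sets $j(S_i)$ cover almost all of $Z$. Since $N\in\mathscr W'$, the function $\cof^V$ is constant on almost all of each $j(S_i)$.

By Claim~\ref{cl:filter}(1), the set $\{\xi<\delta:\cof^V(\xi)=\kappa\}$ is positive. As $j(F)$ is $\kappa$-complete, there is an $i<\nu$ such that
\begin{equation}\label{eq:I0}
\cof^V(\xi)=\kappa\quad\text{for almost all }\xi\in j(S_i).
\end{equation}
Thus almost all elements of $j(S_i)$ have cofinality $\rho=j(\rho)$ in $V[G]$. By elementarity, almost all elements of $S_i$ have cofinality $\rho$ in $V$. So
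\[
S=\{\xi\in S_i\cap D:\cof^V(\xi)=\rho\}
\]
is positive. For $\xi\in S$ we have $j(\xi)=\tilde\xi=\xi$, and therefore $\xi\in j(S_i)$. This contradicts~\eqref{eq:I0}.
\end{proof}

Countable closure was used only in Claim~\ref{cl:closed}. So Theorem~\ref{th:I0} remains true if clause (1) of Definition~\ref{def:I0} is replaced by the two conclusions of that claim. We do not know whether a countably closed forcing can add a generic $\Ithree$-embedding at $\aleph_\omega$. By Theorem~\ref{th:I3}, such a forcing would have to collapse cardinals or destroy stationary sets cofinally often below $\aleph_\omega$.

\end{document}
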